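\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,array}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\bs}{\boldsymbol{\ast}}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{que}{Question}

\title[Positivity without singularities]{A positivity theorem for weight systems\\ without isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of weights is regular when its Poincar\'e series is a polynomial. The coefficients are non-negative if the weights come from an isolated singularity, and it is an open question whether they always are. We prove that they are for systems in any number of variables which admit a link graph, an arithmetic substitute for Kreuzer and Skarke's pointers and links, provided that the weights on the cycles of the graph are less than one third of the degree. This class contains systems for which every polynomial has a critical locus of arbitrarily large dimension. The proof rests on a trace formula for the Poincar\'e series. We also show that Stanton's conjecture on fake Gaussian sequences cannot be proved by constructing complete intersections.
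\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
A quotient of products of binomials $1-t^a$ may well be a polynomial with some negative coefficients. When all coefficients are non-negative, the usual reason is that the quotient is the Hilbert series of a complete intersection. Singularity theory provides a family of such quotients for which positivity seems to persist after this reason has disappeared.

\subsection{Regular systems of weights}
A weight system is a list of integers $(w_1,\dotsc,w_n;d)$ with $0<w_j<d$. Its Poincar\'e series is
\begin{equation}\label{poincare}
P(t):=\prod_{j=1}^n\frac{1-t^{d-w_j}}{1-t^{w_j}}.
\end{equation}
Following K.~Saito \cite{Saito}, the system is \emph{regular} if $P$ is a polynomial. If some quasi-homogeneous polynomial with these weights and degree $d$ has an isolated singularity, then $P$ is the Hilbert series of its Jacobian ring, so it lies in $\NN[t]$. Saito proved that every regular system with three weights arises in this way. For four weights this fails. The first example is Ivlev's system
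\begin{equation}\label{ivlev}
(1,24,33,58;265),
\end{equation}
see \cite[\S 12.3]{AGV}, and Hertling and Mase \cite{HM} found further ones. Nevertheless, a computation shows that the polynomial of \eqref{ivlev} has no negative coefficient \cite[Example 5.1]{HZ}.

\begin{que}
Does the Poincar\'e polynomial of every regular system lie in $\NN[t]$?
\end{que}

Even when the singularity exists, Hertling and Zilke \cite[Open problem 2(b)]{HZ} ask for a combinatorial proof.

\subsection{Fake Gaussian sequences}
The same products occur in enumerative combinatorics. For a sequence $(a_1,\dotsc,a_s)$ of non-negative integers which is symmetric, that is $a_i=a_{s+1-i}$, set
\begin{equation}\label{stanton}
F_m(t):=\prod_{i=1}^s\Bigl(\frac{1-t^{m+i}}{1-t^i}\Bigr)^{a_i}.
\end{equation}
This is \eqref{poincare} for $d=m+s+1$, with the weight $i$ repeated $a_i$ times. Stanton \cite{Stanton} conjectured that if $F_m$ is a polynomial for every $m\geq0$, then it always lies in $\NN[t]$. Gatzweiler and Krattenthaler \cite{GK} proposed extensions of this conjecture to a single value of $m$, as well as the case of consecutive weights, where $P$ is a quotient of two Gaussian binomial coefficients; for the latter see Yang and Zhong \cite{YZ}. Gatzweiler, Levic\'an-Santib\'a\~nez, and Yoshida \cite{GLY} proved Stanton's conjecture for $m\geq s^2$ by producing complete intersections. For the series \eqref{poincare}, however, a complete intersection exists only if an isolated singularity does, see Sect.~\ref{secdefect}.

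\subsection{Positivity without singularities}
Kreuzer and Skarke \cite{KS} build a singularity from monomials $x_j^ax_k$, read as pointers from $j$ to $k$. When two variables $x_i$ and $x_j$ point at the same one, they add a link, such as $x_i^\alpha x_j^\beta x_l$. We retain only the divisibility relations implied by these monomials, so that a link may exist for us although one of its exponents is negative. We allow at most two edges, pointers or links, to meet at a variable, and call the result a \emph{link graph} (Definition \ref{linkgraph}).

\begin{thm}[See Theorem \ref{main}]\label{introA}
Suppose that $(w_1,\dotsc,w_n;d)$ has a link graph in which every pointer lying on an oriented cycle has weight less than $d/3$. Then the system is regular and $P\in\NN[t]$.
\end{thm}

The theorem covers Ivlev's example, and Corollary \ref{arith} is a special case stated without graphs. It follows from an explicit formula for $P$, Theorem \ref{formula}, whose proof uses no commutative algebra. For the singularities in this class, it therefore gives the combinatorial proof that Hertling and Zilke ask for.

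The distance from a weight system to a singularity is measured by its \emph{defect} (Definition \ref{defect}), a lower bound for the dimension of the critical locus of every polynomial with these weights. Theorem \ref{introA} reaches every defect, and not merely by juxtaposing smaller systems.

\begin{thm}[See Theorem \ref{large}]
For every $r$, there is a system satisfying the hypothesis of Theorem \ref{introA} such that each of its partitions into regular subsystems has a part of defect at least $r$.
\end{thm}

Finally, systems of positive defect cannot be avoided in Stanton's conjecture.

\begin{thm}[See Theorem \ref{notci}]
There is a symmetric sequence such that $F_m$ is a polynomial for every $m\geq0$, whereas $F_1$ is not the Hilbert series of a graded Artinian complete intersection.
\end{thm}

\begin{rem}
We do not answer the Question in general, nor do we prove Stanton's conjecture. A regular system need not have a link graph: in $(1,7,11,13;1002)$ the last three weights can only point at the first one.
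\end{rem}

\subsection{Structure of the paper}
Sect.~\ref{sec1} introduces the defect and link graphs. In Sect.~\ref{sec2}, we attach a two-term complex to each edge of a link graph and construct the chain maps which will sit at its vertices. In Sect.~\ref{sec3}, we compute the resulting trace and prove positivity. Sect.~\ref{sec4} contains the two constructions of systems with positive defect.

\section{Weight systems}\label{sec1}
After fixing notations, we recall in Sect.~\ref{secdefect} when a weight system carries a singularity, and we define link graphs in Sect.~\ref{secgraph}.

\subsection{Conventions and notations}
The set $\NN$ contains $0$. We fix $d$ and write
\begin{equation*}
T:=t^d,\qquad \pi_u:=\frac{t^u-T}{1-t^u}\quad(u\geq1),\qquad
\rho:=\prod_{j=1}^n\pi_{w_j}=t^{w_1+\dotsb+w_n}P(t).
\end{equation*}
We have $\pi_u\pi_{d-u}=T$ for $0<u<d$, and $\pi_u\in\NN[t]$ when $u$ divides $d$. For Laurent polynomials, $f\geq g$ means $f-g\in\NN[t,t^{-1}]$. The numbers $d-w_j$ are called the \emph{degrees} of the system. Weights and degrees are always counted with multiplicity. By counting zeros and poles at roots of unity, a system is regular if and only if every positive integer divides at least as many degrees as weights. A cycle in a graph is always oriented and has no repeated vertex.

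\subsection{The defect}\label{secdefect}

\begin{dfn}\label{defect}
The defect of a weight system is
\begin{equation*}
\delta:=\max_S\bigl(\#\{j\mid w_j\in S\}-\#\{j\mid d-w_j\in S\}\bigr),
\end{equation*}
where $S$ runs over the additive submonoids of $\NN$.
\end{dfn}

Consider the coordinate subspace of the variables whose weights lie in $S$. A quasi-homogeneous polynomial whose degree is not in $S$ vanishes on it. Applied to partial derivatives, this shows that the critical locus of a polynomial of degree $d$ has dimension at least $\delta$. Conversely, if $\delta=0$, there is an isolated singularity by Kouchnirenko's criterion \cite{Kou}, see \cite[Theorem 3.5]{HZ}.

The same observation shows that a graded Artinian complete intersection has at least as many relations as generators with degree in $S$. The exponents in an expression $\prod_a(1-t^a)^{c_a}$ are determined by the product. Hence, for $\delta>0$, the series $P$ is not the Hilbert series of any graded Artinian complete intersection.

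Ivlev's system has positive defect. The monoid generated by $24$ and $33$ contains two weights, but only one of the degrees $264$, $241$, $232$, $207$.

\subsection{Link graphs}\label{secgraph}
Set $w_0:=0$.

\begin{dfn}\label{linkgraph}
A link graph for $(w_1,\dotsc,w_n;d)$ is an oriented graph on the vertices $0,\dotsc,n$, possibly with loops and multiple edges, in which each edge $e$ carries a positive integer weight $|e|$, subject to the following conditions.
\begin{enumerate}
\item Each vertex $j\geq1$ receives at most two edges.
\item Each vertex $j\geq1$ emits one edge of weight $w_j$, its \emph{pointer}. If it receives two edges $e$ and $f$, it also emits one edge of weight $\gcd(|e|,|f|)$, its \emph{link}. There are no other edges.
\item If $e$ ends at $k$, then $|e|$ divides $d-w_k$.
\item Every cycle contains a pointer.
\end{enumerate}
\end{dfn}

The vertex $0$ emits nothing and may receive any number of edges whose weights divide $d$. A link may itself meet another edge and create a further link. Graphs without links describe sums of Fermat, chain, and loop polynomials.

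\begin{exa}\label{exivlev}
In Ivlev's system, name the vertices after their weights. The pointers $24$ and $33$ end at the vertex $1$, since they divide $264$. They create a link of weight $3$, which ends at $58$, since $3$ divides $207$. The pointer $58$ ends at $33$, since it divides $232$, and the pointer $1$ ends at $0$. There is one cycle, $33\to1\to58\to33$.
\end{exa}

\section{Complexes attached to a link graph}\label{sec2}
In Sect.~\ref{secid}, we express $\pi_u$ and $\pi_u\pi_v$ in terms of $\pi_b$, for a common multiple $b$, with non-negative coefficients. On a graph without cycles, these identities could be applied one vertex after another. To deal with cycles, we lift them to chain maps in Sect.~\ref{secmaps}. Throughout this section, $0<b<d$.

\subsection{Two positive identities}\label{secid}
For a divisor $u$ of $b$, let $I_u$ be the set of multiples of $u$ in the interval $(-b/2,b/2]$, and let $-h_u$ be its least element. Thus $h_u$ is the largest multiple of $u$ which is less than $b/2$. Put $\chi(i):=1$, $0$, or $T$ according as $i$ is positive, zero, or negative, and define
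\begin{equation}\label{KL}
K_u:=\sum_{i\in I_u}\chi(i)\,t^i,\qquad L_u:=\sum_{i\in I_u}t^i.
\end{equation}
The largest element of $I_u$ is $b-h_u-u$. Summing the geometric series, we get
\begin{equation}\label{geom}
(1-t^u)K_u=(t^u-T)-t^{-h_u}(t^b-T),\qquad (1-t^u)L_u=t^{-h_u}(1-t^b),
\end{equation}
and therefore
\begin{equation}\label{one}
\pi_u=K_u+L_u\pi_b.
\end{equation}

The next lemma trades two weights for a common multiple and their greatest common divisor. For representations of the circle, such an exchange goes back to Meyerhoff and Petrie \cite{MP}. Here we need the signs of its coefficients, and this is why the sets $I_u$ are centered at zero.

\begin{lem}\label{two}
Let $u$ and $v$ divide $b$, and set $g:=\gcd(u,v)$ and $N:=bg/(uv)$. There is a Laurent polynomial $M\geq0$ such that
\begin{equation}\label{twoeq}
\pi_u\pi_v=K_uK_v+M\pi_b+N\pi_b\pi_g.
\end{equation}
Explicitly,
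\begin{equation*}
M=\epsilon T+\sum_{i\in I_u,\,j\in I_v}\bigl(\chi(i)+\chi(j)-\chi(i+j)\bigr)t^{i+j},
\end{equation*}
where $\epsilon=1$ if $b/2\in I_u\cap I_v$, and $\epsilon=0$ otherwise.
\end{lem}

\begin{proof}
Addition is a surjective homomorphism $u\ZZ/b\ZZ\times v\ZZ/b\ZZ\to g\ZZ/b\ZZ$ whose fibers have $N$ elements. For an integer $k$, let $k'\in(0,b]$ and $k''\in[0,b)$ be its representatives modulo $b$. With sums over $(i,j)\in I_u\times I_v$ and $k=i+j$, we obtain
\begin{equation*}
(1-t^b)N\pi_g=\sum\bigl(t^{k'}-Tt^{k''}\bigr),\qquad
(1-t^b)L_uL_v\pi_b=\sum\bigl(t^{k+b}-Tt^{k}\bigr).
\end{equation*}
Here $-b<k\leq b$. The quotient $(t^{k+b}-t^{k'})/(1-t^b)$ equals $-t^k$ for $k>0$, and vanishes otherwise. The quotient $(t^{k}-t^{k''})/(1-t^b)$ equals $t^k$ for $k<0$, equals $-1$ for $k=b$, and vanishes otherwise. Hence
\begin{equation*}
L_uL_v\pi_b-N\pi_g=\epsilon T-\sum\chi(i+j)\,t^{i+j}.
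\end{equation*}
Adding $K_uL_v+L_uK_v=\sum(\chi(i)+\chi(j))t^{i+j}$ and using \eqref{one} for $u$ and $v$, we get \eqref{twoeq}. If $i+j\neq0$, then $i$ or $j$ has the sign of $i+j$. This proves $M\geq0$.
\end{proof}

\subsection{Chain maps}\label{secmaps}
We work over the field $\QQ(t)$. Let $C_u$ be the complex with basis $\bz,\bu$ in degree $0$ and $\bs$ in degree $1$, and with differential
\begin{equation*}
\partial\bs:=(1-t^u)\,\bu-(t^u-T)\,\bz.
\end{equation*}
The evaluation $\ev\colon C_u\to\QQ(t)$, given by $\bz\mapsto1$, $\bu\mapsto\pi_u$, and $\bs\mapsto0$, is a quasi-isomorphism. So is any tensor product of evaluations, again denoted by $\ev$. We omit the tensor sign between basis vectors.

In the situation of Lemma \ref{two}, define three linear maps of degree zero:
\begin{equation*}
\begin{array}{llll}
\iota\colon C_b\to C_{d-b},&\bz\mapsto\bu,&\bu\mapsto T\,\bz,&\bs\mapsto-t^b\,\bs;\\[2pt]
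\alpha_u\colon C_u\to C_b,&\bz\mapsto\bz,&\bu\mapsto K_u\,\bz+L_u\,\bu,&\bs\mapsto t^{-h_u}\,\bs;
\end{array}
\end{equation*}
and $\gamma\colon C_u\otimes C_v\to C_b\otimes C_g$ by
\begin{align*}
x\,\bz&\mapsto\alpha_u(x)\,\bz,\qquad \bz\,y\mapsto\alpha_v(y)\,\bz,\qquad \bs\bs\mapsto0,\\
\bu\bu&\mapsto K_uK_v\,\bz\bz+M\,\bu\bz+N\,\bu\bu,\\
\bu\bs&\mapsto K_ut^{-h_v}\,\bs\bz+N\,\frac{1-t^v}{1-t^g}\,\bu\bs,\\
\bs\bu&\mapsto K_vt^{-h_u}\,\bs\bz+N\,\frac{1-t^u}{1-t^g}\,\bu\bs.
\end{align*}

\begin{lem}\label{chain}
These are chain maps, and
\begin{equation*}
\ev\circ\iota=\pi_{d-b}\ev,\qquad \ev\circ\alpha_u=\ev,\qquad \ev\circ\gamma=\ev.
\end{equation*}
\end{lem}

\begin{proof}
The three equalities follow from $\pi_b\pi_{d-b}=T$, from \eqref{one}, and from \eqref{twoeq}. Both $\iota\partial\bs$ and $\partial\iota\bs$ equal $T(1-t^b)\,\bz-(t^b-T)\,\bu$. The equality $\alpha_u\partial\bs=\partial\alpha_u\bs$ is \eqref{geom}, and it also settles $\gamma$ on $\bs\bz$ and $\bz\bs$.

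Next we compare
\begin{equation*}
\gamma\partial(\bu\bs)=(1-t^v)\gamma(\bu\bu)-(t^v-T)\gamma(\bu\bz)
\end{equation*}
with $\partial\gamma(\bu\bs)$. On both sides, the coefficient of $\bz\bz$ is $-K_ut^{-h_v}(t^b-T)$ by \eqref{geom}, that of $\bu\bu$ is $N(1-t^v)$, and that of $\bz\bu$ is zero. Both sides lie in the kernel of $\ev$, and $\ev(\bu\bz)=\pi_b\neq0$, so the coefficients of $\bu\bz$ agree as well. The case of $\bs\bu$ is symmetric.

It follows that $\gamma\partial(\bs\bs)$ is killed by $\partial$. It lies in the span of $\bs\bz$ and $\bu\bs$, on which $\partial$ is injective. Hence $\gamma\partial(\bs\bs)=0=\partial\gamma(\bs\bs)$.
\end{proof}

\section{The trace formula and positivity}\label{sec3}
We fix a weight system with a link graph. In Sect.~\ref{secdec}, we state a formula for $\rho$ as a sum over decorations of the graph. We prove it in Sect.~\ref{secproof} and deduce positivity in Sect.~\ref{secpos}.

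If an edge $e$ ends at a vertex $k\geq1$, we write $K_e$, $L_e$, and $h_e$ for the quantities of Sect.~\ref{secid} with $u=|e|$ and $b=d-w_k$. If $k$ receives two edges, we write $M_k$ and $N_k$ for the quantities which Lemma \ref{two} attaches to their weights.

\subsection{Decorations}\label{secdec}

\begin{dfn}
A decoration is a set $D$ of edges, called \emph{marked}, such that each vertex $k\geq1$ is of one of the following types.
\begin{enumerate}
\item[(a)] Its pointer is marked and its link, if any, is not.
\item[(b)] It emits no marked edge and receives at least one.
\item[(c)] Its link is marked, its pointer is not, and it receives two marked edges.
\end{enumerate}
\end{dfn}

Since no vertex emits two marked edges, the cycles contained in $D$ have pairwise disjoint sets of vertices. We define
\begin{equation*}
c_k(D):=
\begin{cases}
\prod_e\pi_{|e|}&\text{for $k=0$,}\\
\prod_eK_e&\text{in type (a),}\\
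TL_e&\text{in type (b), with a single marked incoming edge $e$,}\\
TM_k&\text{in type (b), with two marked incoming edges,}\\
TN_k&\text{in type (c).}
\end{cases}
\end{equation*}
The two products run over the marked edges which end at $k$ and lie on no cycle contained in $D$. Every $c_k(D)$ lies in $\NN[t,t^{-1}]$.

Let $Z$ be a cycle. Denote by $j_1,\dotsc,j_m$, in cyclic order, the vertices which $Z$ leaves by a pointer, and put $j_0:=j_m$. Let $f_\nu$ be the edge of $Z$ ending at $j_\nu$. The path from $j_{\nu-1}$ to $j_\nu$ consists of one pointer, possibly followed by links, so that $|f_\nu|$ divides $w_{j_{\nu-1}}$. We may thus define Laurent polynomials
\begin{equation}\label{Delta}
H_\nu:=t^{\,d-w_{j_\nu}-h_{f_\nu}}\,\frac{1-t^{w_{j_{\nu-1}}}}{1-t^{|f_\nu|}}\geq0,\qquad
\Delta_Z:=\prod_{\nu=1}^mK_{f_\nu}-(-1)^m\prod_{\nu=1}^mH_\nu.
\end{equation}

\begin{thm}\label{formula}
For every link graph, we have
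\begin{equation}\label{trace}
\rho=\sum_D\ \prod_{k=0}^nc_k(D)\prod_{Z\subset D}\Delta_Z,
\end{equation}
where $D$ runs over the decorations and $Z$ over the cycles contained in $D$. In particular, a system with a link graph is regular.
\end{thm}

\begin{exa}
The graph of Example \ref{exivlev} has six decorations. We name the edges after their weights and evaluate the terms of \eqref{trace} at $t=1$.
\begin{equation*}
\begin{array}{|l|l|r|}
\hline
\text{decoration}&\text{term}&\text{value}\\
\hline
\{24,33,58,1\}&K_{24}K_{33}K_{58}\,\pi_1&10\cdot7\cdot3\cdot264=55440\\
\{24,33,58\}&TM\,K_{58}&70\cdot3=210\\
\{24,33,58,3\}&TN\,\Delta_Z&68\cdot3-11=193\\
\{24,33,3\}&TN\cdot TL_3&69\\
\{24,58,1\}&K_{24}\,TL_{58}\,\pi_1&10\cdot4\cdot264=10560\\
\{24,58\}&TL_{24}\cdot TL_{58}&11\cdot4=44\\
\hline
\end{array}
\end{equation*}
The sum is $66516=(264\cdot241\cdot232\cdot207)/(24\cdot33\cdot58)=P(1)$.
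\end{exa}

\subsection{Proof of Theorem \ref{formula}}\label{secproof}
The proof has three steps. We first realize $\rho$ as the supertrace of a chain endomorphism. We then expand this supertrace in the standard basis, and finally group its terms by decorations.

\smallskip\noindent
\textit{Step $1$: an endomorphism.}
For a vertex $k\geq1$, set $b:=d-w_k$ and define a chain map
\begin{equation*}
\phi_k\colon\bigotimes_{e\text{ ends at }k}C_{|e|}\longrightarrow\bigotimes_{e\text{ starts at }k}C_{|e|}
\end{equation*}
as follows. If $k$ receives no edge, then $\phi_k$ sends $1$ to $\iota(\bz)=\bu$. If it receives a single edge $e$, then $\phi_k:=\iota\circ\alpha_{|e|}$. If it receives two, then $\phi_k:=(\iota\otimes\mathrm{id})\circ\gamma$. At the vertex $0$, take $\phi_0:=\ev$. By Lemma \ref{chain}, we have $\ev\circ\phi_k=\pi_{w_k}\ev$ for $k\geq1$.

Every edge has one starting point and one end point. After reordering the factors with the Koszul sign rule, the map $\phi_0\otimes\dotsm\otimes\phi_n$ thus becomes a chain endomorphism $\Phi$ of $C:=\bigotimes_eC_{|e|}$, and $\ev\circ\Phi=\rho\ev$. The homology of $C$ is a line in degree zero, on which $\Phi$ acts by $\rho$. The Hopf trace formula gives
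\begin{equation*}
\rho=\sum_p(-1)^p\operatorname{tr}\bigl(\Phi\colon C_{(p)}\to C_{(p)}\bigr),
\end{equation*}
where $C_{(p)}$ is the part of degree $p$.

\smallskip\noindent
\textit{Step $2$: the diagonal entries.}
A basis vector of $C$ is a \emph{state} $\sigma$, which assigns $\bz$, $\bu$, or $\bs$ to each edge. Up to sign, the corresponding diagonal entry of $\Phi$ is $\prod_kW_k(\sigma)$, where $W_k(\sigma)$ is the matrix entry of $\phi_k$ between the incoming and the outgoing values of $\sigma$.

The entry $W_0(\sigma)$ vanishes if a starred edge ends at $0$. Otherwise it is the product of the $\pi_{|e|}$ over the edges of value $\bu$ ending at $0$. For $k\geq1$, we read the entries from Sect.~\ref{secmaps}. Let $E$ be the set of incoming edges of value $\bu$, and regard a missing link as having value $\bz$. All entries vanish except the following ones, in which $g$ is the weight of the link.
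\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|c|l|}
\hline
&\text{incoming edges}&\text{pointer}&\text{link}&W_k(\sigma)\\
\hline
\text{(a)}&\text{no star}&\bu&\bz&\prod_{e\in E}K_e\\
\text{(b)}&\text{no star, }E=\{e\}&\bz&\bz&TL_e\\
\text{(b)}&\text{no star, }\#E=2&\bz&\bz&TM_k\\
\text{(c)}&\text{no star, }\#E=2&\bz&\bu&TN_k\\
\hline
\text{(a$^*$)}&\text{one star, on }f&\bs&\bz&-t^{\,d-w_k-h_f}\prod_{e\in E}K_e\\
\text{(c$^*$)}&\text{one star, on $f$, and }\#E=1&\bz&\bs&TN_k\,(1-t^{|f|})/(1-t^g)\\
\hline
\end{array}
\end{equation*}

Call $\sigma$ \emph{admissible} if no starred edge ends at $0$ and every other vertex falls under a row of this table. Only admissible states contribute. In such a state, each vertex receives as many starred edges as it emits, and at most one. The starred edges therefore form vertex-disjoint cycles. The Koszul sign is the signature of the permutation sending each starred edge to the next one. A starred cycle of length $\ell$ contributes $(-1)^{\ell-1}$ to this signature and $(-1)^\ell$ to $(-1)^p$. Hence
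\begin{equation}\label{states}
\rho=\sum_{\sigma\text{ admissible}}(-1)^{\#\{\text{starred cycles of }\sigma\}}\prod_{k=0}^nW_k(\sigma).
\end{equation}

\smallskip\noindent
\textit{Step $3$: grouping the states.}
Replacing every $\bs$ by $\bu$ turns the rows (a$^*$) and (c$^*$) into (a) and (c). So the edges with $\sigma(e)\neq\bz$ form a decoration $D$. Conversely, every vertex on a cycle contained in a decoration has type (a) or (c), so that we obtain an admissible state by starring any set of these cycles. Admissible states thus correspond bijectively to pairs of a decoration $D$ and a set of cycles contained in $D$.

If no cycle is starred, the term of \eqref{states} is $\prod_kc_k(D)$ multiplied by $\prod_\nu K_{f_\nu}$ for each cycle $Z\subset D$. Now star one cycle $Z$. This affects only the vertices of $Z$. At $j_\nu$, the factor $K_{f_\nu}$ becomes $-t^{\,d-w_{j_\nu}-h_{f_\nu}}$. At the vertices of type (c) between $j_{\nu-1}$ and $j_\nu$, new factors appear, whose product telescopes to $(1-t^{w_{j_{\nu-1}}})/(1-t^{|f_\nu|})$. Taking the sign in \eqref{states} into account, we see that $\prod_\nu K_{f_\nu}$ is replaced by $-(-1)^m\prod_\nu H_\nu$. The cycles contained in $D$ are disjoint, so the sum over all sets of starred cycles is $\prod_kc_k(D)\prod_Z\Delta_Z$. This proves \eqref{trace}.

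The right-hand side of \eqref{trace} is a Laurent polynomial and $P$ is a power series, so $P$ is a polynomial.\qed

\subsection{Positivity}\label{secpos}

\begin{thm}\label{main}
Suppose that a weight system has a link graph in which every pointer lying on a cycle has weight less than $d/3$. Then every term of \eqref{trace} has non-negative coefficients, and $P\in\NN[t]$.
\end{thm}

\begin{proof}
We have to show $\Delta_Z\geq0$ for every cycle $Z$. This is clear if $m$ is odd. In general, we claim
\begin{equation}\label{dominate}
K_{f_\nu}\geq t^{-w_{j_{\nu-1}}}H_\nu\qquad\text{and}\qquad K_{f_\nu}\geq t^{\,w_{j_\nu}}H_\nu.
\end{equation}
Write $u:=|f_\nu|$, $w:=w_{j_{\nu-1}}$, $b:=d-w_{j_\nu}$, and $h:=h_{f_\nu}$. The hypothesis gives $w<d/3<b/2$. As $w$ is a multiple of $u$, we get $w\leq h$. By \eqref{Delta}, the polynomial $H_\nu$ is the sum of the $t^i$ over the multiples $i$ of $u$ with $b-h\leq i<b-h+w$.

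The exponents in $t^{-w}H_\nu$ are at least $b-2h>0$. They are less than $b-h$, which is the least multiple of $u$ exceeding $b/2$. So they are positive elements of $I_u$, and the first inequality follows from \eqref{KL}. Next, $t^{\,w_{j_\nu}}H_\nu=T\cdot t^{-b}H_\nu$, and the exponents in $t^{-b}H_\nu$ satisfy $-h\leq i<w-h\leq0$. So they are negative elements of $I_u$, and the second inequality follows.

For even $m$, use the second inequality of \eqref{dominate} when $\nu$ is odd and the first when $\nu$ is even. The powers of $t$ cancel in pairs, leaving $\prod_\nu K_{f_\nu}\geq\prod_\nu H_\nu$.
\end{proof}

\begin{rem}
The proof uses the hypothesis only for cycles with an even number of pointers. In particular, there is no restriction on the weights when the link graph has no cycle.
\end{rem}

\begin{cor}\label{arith}
Consider a regular system whose weights are less than $d/3$. Assume that, for each $k\geq1$, there are at most two indices $j$ such that $\gcd(w_j,d-w_k)$ does not divide $d$. Then $P\in\NN[t]$.
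\end{cor}

\begin{proof}
Let $J_k$ be this set of at most two indices. We construct a link graph. Every edge whose weight divides $d$ is sent to $0$. If $w_j$ does not divide $d$, regularity lets us send the pointer of $j$ to some $k$ with $w_j\mid d-w_k$, and then $j\in J_k$. So no vertex $k\geq1$ receives three pointers.

Suppose that $k$ receives the pointers of $i$ and $j$, and that $g:=\gcd(w_i,w_j)$ does not divide $d$. By regularity, $g$ divides $d-w_l$ for some $l\neq k$, and we send the link to $l$. Then $J_l=\{i,j\}$. It follows that $l$ receives no pointer, and no link created by another pair. We thus obtain a link graph, and Theorem \ref{main} applies.
\end{proof}

\section{Systems of positive defect}\label{sec4}
In Sect.~\ref{seclarge}, we construct link graphs for systems of arbitrarily large defect. In Sect.~\ref{secstanton}, we enlarge Ivlev's system to a fake Gaussian sequence.

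\subsection{Large defect}\label{seclarge}
A subsystem consists of some of the weights, with the same $d$. The degree $d-w_j$ belongs to the subsystem containing $w_j$.

\begin{thm}\label{large}
For every $r\geq2$, there is a weight system having a link graph without cycles, such that each of its partitions into regular subsystems has a part of defect at least $r$.
\end{thm}

\begin{proof}
\textit{Step $1$: the main weights.}
Let $p$ be a large odd integer, and set
\begin{equation*}
q:=p+2,\qquad\lambda:=pq-p-q,\qquad\mu:=\lambda-p,\qquad\gamma_i:=\lambda^i\mu^{r-i}\quad(0\leq i\leq r).
\end{equation*}
The integers $p,q,\lambda,\mu$ are pairwise coprime. Since $\lambda$ is the Frobenius number of the monoid $\langle p,q\rangle$, neither $\lambda$ nor $\mu$ lies in it. Consider the lists
\begin{align*}
A&:=(p\gamma_i,\ q\gamma_i)_{0\leq i\leq r},\\
B&:=(pq\gamma_i)_{0\leq i\leq r}\cup(\mu\gamma_i)_{1\leq i\leq r}\cup(pq\gamma_1+1).
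\end{align*}
The last element of $B$ is prime to $pq\lambda\mu$. All elements of $B$ are asymptotic to $p^{2r+2}$, so we may assume $\max B<2\min B$ and $\lambda^{r+1}<2\mu^{r+1}$.

We claim that $\mu\gamma_i\notin\langle A\rangle$ for $1\leq i\leq r$. Suppose $\mu\gamma_i=\sum_js_j\gamma_j$ with $s_j\in\langle p,q\rangle$, and let $j_0$ and $j_1$ be the least and the greatest $j$ with $s_j\neq0$. If $j_0<i$, reduction modulo $\lambda^{j_0+1}$ gives $\lambda\mid s_{j_0}$, so that $s_{j_0}\geq2\lambda$. Otherwise $j_1\geq i$, and reduction modulo $\mu^{r+1-j_1}$ gives $\mu\mid s_{j_1}$, so that $s_{j_1}\geq2\mu$. In both cases the sum is at least $2\mu^{r+1}>\lambda^{r+1}>\mu\gamma_i$, a contradiction.

\smallskip\noindent
\textit{Step $2$: completion by chains.}
Take for $d$ a sufficiently large power of $2$. Then there is an odd integer $\ell$ with
\begin{equation*}
\ell\max B<d<2\ell\min B\qquad\text{and}\qquad\ell^2>d.
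\end{equation*}
To each $b\in B$ we attach a chain of weights less than $d/2$, with head $z_0:=d-\ell b$. As long as $z_k$ does not divide $d$, take the largest $e$ with $2^ez_k<d$ and set $z_{k+1}:=d-2^ez_k$. Then $e\geq1$ and the $2$-adic valuation increases by $e$, so the chain ends at a divisor of $d$. Our system consists of the weights $\ell a$ for $a\in A$, together with all these chains.

No $z_k$ is divisible by $\ell$. Indeed, if $E$ is the sum of the exponents $e$ used so far, then $2^E$ divides $z_k$ and $z_k=\pm(2^E\ell b-cd)$ for an integer $c$. From $d/2<\ell b<d$ and $z_k<d/2$, we get $1\leq c\leq2^E$. If $\ell$ divided $z_k$, it would divide $c$, and we would have $z_k\geq2^E\ell\geq\ell^2>d$. Consequently, the degrees $d-z_{k+1}=2^ez_k$ are not divisible by $\ell$, and neither are the degrees $d-\ell a$. To sum up, the weights divisible by $\ell$ form the list $\ell A$, and the degrees divisible by $\ell$ form the list $\ell B$.

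\smallskip\noindent
\textit{Step $3$: the link graph.}
In each chain, $z_k$ points at $z_{k+1}$ and the last weight points at $0$. Write $[b]$ for the head of the chain attached to $b$. The pointers $\ell p\gamma_i$ and $\ell q\gamma_i$ end at $[pq\gamma_i]$, creating a link $e_i$ of weight $\ell\gamma_i$. Set $f_0:=e_0$. For $1\leq i\leq r$, send $f_{i-1}$, which has weight $\ell\mu^{r+1-i}$, and $e_i$ to $[\mu\gamma_i]$. They create a link $f_i$ of weight $\ell\mu^{r-i}$. Finally, send $f_r$ to $[pq\gamma_1+1]$. This is a link graph without cycles.

\smallskip\noindent
\textit{Step $4$: the defect.}
Fix a partition into regular subsystems. Call an integer \emph{tight} if it divides as many weights as degrees of the whole system. The same equality then holds in each part.

The integers $\ell p\gamma_i$ and $\ell q\gamma_i$ each divide a single weight and a single degree, namely $\ell pq\gamma_i$. So these two weights and this degree lie in the same part; we call them the $i$th block. For $1\leq j\leq r$, the integer $\ell\lambda^j$ divides exactly the blocks with $i\geq j$ and the degrees $\ell\mu\gamma_i$ with $i\geq j$, so it is tight. By decreasing induction on $j$, the degree $\ell\mu\gamma_j$ lies in the part of the $j$th block. Likewise, $\ell\mu^j$ divides exactly the blocks with $i\leq r-j$ and the degrees $\ell\mu\gamma_i$ with $i\leq r+1-j$. Hence $\ell\mu\gamma_i$ also lies in the part of the $(i-1)$st block.

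All blocks therefore lie in one part. The monoid $\ell\langle A\rangle$ contains $2r+2$ weights of this part and, by Step $1$, at most $r+2$ of its degrees.
\end{proof}

\subsection{A fake Gaussian sequence without complete intersection}\label{secstanton}

\begin{thm}\label{notci}
There is a symmetric sequence $(a_1,\dotsc,a_s)$ of non-negative integers such that the product $F_m$ of \eqref{stanton} is a polynomial for every $m\geq0$, and $F_1$ is the Poincar\'e polynomial of a system of positive defect. In particular, $F_1$ is not the Hilbert series of a graded Artinian complete intersection.
\end{thm}

\begin{proof}
Take the prime $\ell:=269$ and $d:=265\ell$. Let $W$ be the multiset consisting of $\ell,24\ell,33\ell,58\ell$, and of every positive integer $x<d/2$ prime to $\ell$, repeated $5^{d-x}$ times. The multiplicity of such an $x$ exceeds the number of all larger elements of $W$. Set $s:=d-2$ and
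\begin{equation*}
a_i:=\#\{x\in W\mid x\leq i\leq d-1-x\}.
\end{equation*}
This sequence is symmetric, and by telescoping
\begin{equation}\label{Fm}
F_m=\prod_{x\in W}\prod_{j=0}^{m-1}\frac{1-t^{d-x+j}}{1-t^{x+j}}.
\end{equation}
Thus $F_1$ is the Poincar\'e series of $(W;d)$. The weights and degrees divisible by $\ell$ are those of Ivlev's system, multiplied by $\ell$. The monoid $\ell\langle24,33\rangle$ shows that the defect is positive, and the last assertion follows from Sect.~\ref{secdefect}.

It remains to see that $F_m$ has no pole at a primitive $k$th root of unity. By \eqref{stanton}, its order there depends only on $m$ modulo $k$, so we assume $0<m<k$. Represent residues modulo $k$ by $1,\dotsc,k$, and put $I:=\{k-m+1,\dotsc,k\}$ and $I':=d-I$. These are two arcs of length $m$. By \eqref{Fm}, we must show that $W$ has at least as many elements with residue in $X:=I'\setminus I$ as in $Y:=I\setminus I'=d-X$.

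We may assume that some element of $W$ has its residue in $Y$. Then $X$ is a non-empty interval of $\{1,\dotsc,k-m\}$. Its elements are smaller than all those of $Y$, hence less than $d/2$. If one of them is prime to $\ell$, its multiplicity in $W$ already gives the inequality.

Otherwise $X=\{x_0\}$ with $\ell\mid x_0$. Then the arc $I'$ avoids $1$ and differs from $I$, so it also avoids $k$. Hence $Y=\{k\}$, and $k$ divides $d-x_0=\ell y$ with $0<y<265$. Since $k>x_0\geq\ell>y$, the prime $\ell$ divides $k$. The elements of $W$ with residue in $X\cup Y$ are therefore multiples of $\ell$. The inequality now says that $k/\ell$ divides at least as many degrees as weights of Ivlev's system, which holds because that system is regular.
\end{proof}

\end{document}
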